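\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Fibrations of the genus two handlebody: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hern\'andez Hern\'andez, Leininger and Valdez: each primitive cohomology class of the open genus $2$ handlebody is represented by uncountably many fibrations with Cantor tree fiber and pairwise non-conjugate monodromies. One explicit formula identifies the mapping tori with the handlebody, and a degree argument on the circle tells the monodromies apart.
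\end{abstract}

\maketitle

\section{Introduction}

Write $V_g$ for the open handlebody of genus $g$, and $\Sigma_0$ for the Cantor tree surface, the complement of a Cantor set in the sphere. The purpose of this note is a short proof of the following theorem.

\begin{theorem}[Hern\'andez Hern\'andez--Leininger--Valdez {\cite[Theorem 1.1]{HLV}}]\label{thm:main}
Let $[\omega]\in H^1(V_2,\Z)$ be primitive. Then there are fibrations $p_\alpha\colon V_2\to\Sph^1$ with monodromies $\phi_\alpha$, one for each $\alpha\in(0,1)\setminus\Q$, with the following properties:
\begin{enumerate}
\item $p_\alpha$ pulls the generator $[d\theta]$ of $H^1(\Sph^1,\Z)$ back to $[\omega]$,
\item the fibers of $p_\alpha$ are homeomorphic to $\Sigma_0$, and
\item the mapping classes $[\phi_\alpha]$ represent uncountably many conjugacy classes of $\Map(\Sigma_0)$.
\end{enumerate}
\end{theorem}

As in \cite{HLV}, a fibration is a locally trivial topological bundle. We also keep the examples of that paper: a Denjoy homeomorphism of the equator is extended to the sphere, and its invariant Cantor set is deleted. The mapping torus then consists of two open solid tori joined along an open disk $U$, which winds forever around their common boundary torus. If $U$ were the interior of a closed disk, this space would be $V_2$ in its usual form. Our main point is that formula \eqref{eq:shrink} below shrinks $U$ to such a disk, however $U$ sits in the torus.

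The only earlier proof we know is the one in \cite{HLV}. It has three steps, and we replace each of them.
\begin{itemize}
\item To recognize $V_2$, it builds a one-parameter exhaustion of the mapping torus, finds a handle decomposition of every stage, and shows that the region between any two stages is a product. Formula \eqref{eq:shrink} takes the place of all of this.
\item For (3), it uses the classification of Denjoy continua due to Fokkink \cite{Fokkink}; see also \cite{BW}. We use only the degree of a map of the circle. The conclusion is also sharper: conjugacy determines $\alpha$ up to $\alpha\mapsto1-\alpha$, and not just up to the action of $\mathrm{GL}(2,\Z)$.
\item For (1), it uses the theorem that all outer automorphisms of $\pi_1(V_2)$ are realized by homeomorphisms. We use linear maps of the punctured torus.
\end{itemize}

The ideas behind these replacements are classical. Radial stretching in a chart is a basic device of topological manifold theory, as in Brown's work \cite{Brown}. Joining two open manifolds along a plane is the operation of end sum; see \cite{CKS,Myers}. It is also well known that the dynamics on a Denjoy Cantor set determines the rotation number up to sign; see Markley \cite{Markley} for the theory of these systems. The proof of Lemma~\ref{lem:conjugacy} is a version of the standard argument with continuous eigenfunctions. None of these works is needed as an input.

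In Section~\ref{sec:other}, which plays no part in the proof of Theorem~\ref{thm:main}, we add a short observation that answers one of the questions in \cite{HLV}.

\section{Denjoy homeomorphisms of the sphere}\label{sec:denjoy}

We first set up the examples and show that they are distinct. Throughout, $\Sph^1=\R/\Z$ and $\alpha,\beta\in(0,1)\setminus\Q$.

\subsection{Denjoy homeomorphisms of the circle}

Denjoy's construction \cite{Denjoy}, \cite[Section 12.2]{KH} replaces the points $n\alpha\in\Sph^1$, $n\in\Z$, by intervals of summable lengths. It yields an orientation-preserving homeomorphism $f_\alpha$ of $\Sph^1$, an invariant Cantor set $C_\alpha$, and a continuous degree one map $P_\alpha\colon\Sph^1\to\Sph^1$, collapsing the inserted intervals, such that:
\begin{enumerate}
\item[(D1)] $P_\alpha\circ f_\alpha=P_\alpha+\alpha$;
\item[(D2)] the components of $\Sph^1\setminus C_\alpha$, called \emph{gaps}, can be listed without repetition as $I_n$, $n\in\Z$, with $f_\alpha(I_n)=I_{n+1}$.
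\end{enumerate}

\subsection{Extending to the sphere}

View $\Sph^2$ as the cylinder $\Sph^1\times\R$ with a pole added at each end, and identify $\Sph^1$ with the equator $\Sph^1\times\{0\}$. Let $\widetilde F_\alpha$ be the orientation-preserving homeomorphism that fixes the poles and is given elsewhere by
\[
\widetilde F_\alpha(x,t)=(f_\alpha(x),t).
\]
Let $F_\alpha$ be its restriction to $\Sigma_\alpha=\Sph^2\setminus C_\alpha$. The space of ends of $\Sigma_\alpha$ is $C_\alpha$, and $F_\alpha$ acts on it by $f_\alpha$. Connected planar surfaces with homeomorphic spaces of ends are homeomorphic \cite{Richards}, so we may fix a homeomorphism $\Sigma_\alpha\cong\Sigma_0$. It carries $F_\alpha$ to a homeomorphism $\phi_\alpha$ of $\Sigma_0$.

\subsection{Distinguishing the monodromies}

\begin{lemma}\label{lem:conjugacy}
If $[\phi_\alpha]$ and $[\phi_\beta]$ are conjugate in $\Map(\Sigma_0)$, then $\beta=\alpha$ or $\beta=1-\alpha$.
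\end{lemma}

\begin{proof}
Mapping classes act on ends, so there is a homeomorphism $h\colon C_\alpha\to C_\beta$ with $h\circ f_\alpha=f_\beta\circ h$. By (D1), the map $u=P_\beta\circ h\colon C_\alpha\to\Sph^1$ satisfies
\begin{equation}\label{eq:eigen}
u\circ f_\alpha=u+\beta.
\end{equation}
Let $a,b$ be the endpoints of a gap. By \eqref{eq:eigen}, the difference $u(f_\alpha^n(a))-u(f_\alpha^n(b))$ does not depend on $n$. It also tends to $0$, because $u$ is uniformly continuous and the lengths of the $I_n$ tend to $0$. Hence $u(a)=u(b)$. So $u$ extends to a continuous map $\Sph^1\to\Sph^1$ that is constant on each gap, and \eqref{eq:eigen} still holds.

Let $k$ be the degree of $u$. Then $u-kP_\alpha$ has degree zero, so it lifts to a continuous function $w\colon\Sph^1\to\R$. The function $w\circ f_\alpha-w$ takes its values in $\beta-k\alpha+\Z$, so it is a constant $c$. Since $w$ is bounded and $w\circ f_\alpha^n-w=nc$ for all $n$, we get $c=0$. Thus $\beta\equiv k\alpha \pmod 1$. By symmetry, $\alpha\equiv l\beta\pmod 1$ for some $l\in\Z$. As $\alpha$ is irrational, $kl=1$, and so $k=\pm1$.
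\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The mapping torus of a homeomorphism $g$ of a space $Y$ is
\[
M_g=(Y\times\R)\big/\,(y,s+1)\sim(g(y),s).
\]
The coordinate $s$ defines a fibration $M_g\to\Sph^1$ with fiber $Y$ and monodromy $g$.

Recall that attaching two $1$--handles to a ball gives, up to homeomorphism, only one orientable manifold \cite[Chapter 2]{Hempel}, and that $V_2$ is its interior. We use two familiar models of this manifold. One is a pair of solid tori glued along a closed disk in their boundaries. The other is the product of an interval with a one-holed torus (a disk with two bands), which gives
\begin{equation}\label{eq:model}
V_2\cong\big((\R^2/\Z^2)\setminus\{0\}\big)\times\R.
\end{equation}

\begin{proposition}\label{prop:handlebody}
$M_{F_\alpha}$ is homeomorphic to $V_2$.
\end{proposition}

This is \cite[Proposition 3.1]{HLV}. We deduce the theorem from it first, and give the new proof in \S\ref{sec:shrink}.

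\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:handlebody}]
The proposition provides a fibration $q_\alpha\colon V_2\to\Sph^1$ with fiber $\Sigma_0$ and monodromy $\phi_\alpha$. Its class $q_\alpha^*[d\theta]$ is primitive, since it takes the value $1$ on the loop traced by a pole.

In the model \eqref{eq:model}, we have $H^1(V_2,\Z)=H^1(\R^2/\Z^2,\Z)=\Z^2$, and we write classes as row vectors. A matrix $A\in\mathrm{SL}(2,\Z)$ gives a homeomorphism $A\times\mathrm{id}$ of $V_2$, which acts on classes by right multiplication by $A$. By B\'ezout's identity, every primitive vector is the first row of such a matrix, so the action on primitive classes is transitive. Hence $p_\alpha=q_\alpha\circ(A\times\mathrm{id})$ satisfies (1) for a suitable $A$.

The fibration $p_\alpha$ has the same fiber and monodromy as $q_\alpha$, so (2) holds. By Lemma~\ref{lem:conjugacy}, the classes $[\phi_\alpha]$ with $\alpha<1/2$ are pairwise non-conjugate, which gives (3).
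\end{proof}

\subsection{The mapping torus is a handlebody}\label{sec:shrink}

The key lemma involves no dynamics. Let $T$ be a closed surface, and let $X$ be a $3$--manifold without boundary that contains $T\times\R$ as an open subset. Identify $T$ with $T\times\{0\}$. For an open set $U\subset T$, put
\[
X_U=(X\setminus T)\cup U.
\]
This is an open subset of $X$.

\begin{lemma}\label{lem:shrink}
Suppose that $U$ is homeomorphic to $\R^2$. Identify it with $\R^2$, and let $B\subset U$ be the open unit disk. Then $X_U$ is homeomorphic to $X_B$.
\end{lemma}

\begin{proof}
Define $\Phi\colon X_U\to X$ to be the identity outside $U\times\R$, and for $(v,t)\in U\times\R$ set
\begin{equation}\label{eq:shrink}
\Phi(v,t)=\left(\min\Big\{1,\ \frac{1}{1+|v|}+|t|\,(1+|v|)\Big\}\cdot v,\ \ t\right).
\end{equation}

\emph{$\Phi$ is a bijection onto $X_B$.} On each plane $U\times\{t\}$ the map is radial, and it changes the radius by the continuous, strictly increasing function
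\[
r\longmapsto\min\Big\{r,\ \frac{r}{1+r}+|t|\,r(1+r)\Big\},\qquad r\ge0.
\]
If $t\neq0$, this function fixes $0$ and all large $r$, so $\Phi$ maps $U\times\{t\}$ bijectively onto itself. If $t=0$, the function is $r/(1+r)$, so $\Phi$ maps $U$ bijectively onto $B$.

\emph{$\Phi$ is continuous.} It is continuous on the open set $U\times\R$, and it is the identity outside
\[
K=\{(v,t)\in U\times\R \,:\, |t|\,(1+|v|)\le1\}.
\]
So it suffices to check that $K$ is closed in $X_U$. Suppose that $(v_j,t_j)\in K$ converges in $X_U$. The limit is a point $(y,t)$ of the compact set $T\times[-1,1]$. If $t\ne0$, then the $v_j$ are bounded in $\R^2$, so $y\in U$. If $t=0$, then $y\in U$ by the definition of $X_U$. In both cases the inequality defining $K$ passes to the limit, and $(y,t)\in K$.

By invariance of domain, a continuous injection between $3$--manifolds without boundary is open. Thus $\Phi\colon X_U\to X_B$ is a homeomorphism.
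\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:handlebody}]
Let $X=M_{\widetilde F_\alpha}$, and let $T=M_{f_\alpha}\subset X$ be the mapping torus of the equator. Since $\widetilde F_\alpha=f_\alpha\times\mathrm{id}$ away from the poles, the complement in $X$ of the two loops traced by the poles is $T\times\R$.

On each closed hemisphere, $\widetilde F_\alpha$ is the cone on $f_\alpha$. Now $f_\alpha$ preserves orientation, so it is isotopic to the identity, and hence so is its cone. The mapping tori $H_+,H_-\subset X$ of the two hemispheres are therefore solid tori, with common boundary $T$.

By (D2), the covering map $\Sph^1\times\R\to T$ is injective on the open strip $I_0\times\R$, and all the strips $I_n\times\R$ have the same image $U$. Thus $U$ is an open subset of $T$ homeomorphic to $\R^2$, and $T\setminus U$ is the image of $C_\alpha\times\R$. In other words, $M_{F_\alpha}=X_U$. Lemma~\ref{lem:shrink} now gives
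\[
M_{F_\alpha}\cong X_B=\Int H_+\ \cup\ B\ \cup\ \Int H_-.
\]
The right-hand side is the interior of the manifold obtained from disjoint copies of $H_+$ and $H_-$ by gluing them along the closed disk $\overline B$. This is $V_2$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Other fibers and a question}\label{sec:other}

The blooming Cantor tree is the orientable surface with a Cantor set of ends, all accumulated by genus. It is a fiber of $V_4$ by \cite[Theorem 1.2]{HLV}, and the first question of \cite[Section 5.2]{HLV} asks whether it is also a fiber of $V_2$. The answer is no.

\begin{proposition}\label{prop:genus}
If a connected surface $S$ with at least two ends is the fiber of a fibration $V_2\to\Sph^1$, then $S$ has finite genus.
\end{proposition}

\begin{proof}
Since $S$ is connected, the class of the fibration is primitive. As in Section~\ref{sec:proof}, we may take it to be $(1,0)$ in the model \eqref{eq:model}. The associated infinite cyclic cover is $S\times\R$; in particular, $S$ is orientable. The punctured torus deformation retracts to a wedge of two circles on which the class takes the values $1$ and $0$. So the cover deformation retracts, equivariantly, to a line with a loop attached at each integer. Hence $H_1(S,\Q)\cong\Q[\tau^{\pm1}]$ as a module, where $\tau$ acts by the monodromy.

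Let $R\subset H_1(S,\Q)$ be the radical of the intersection form. The monodromy preserves $R$, so $R$ is an ideal of $\Q[\tau^{\pm1}]$. Take a simple closed curve that separates two ends of $S$. Its class lies in $R$, and it is nonzero because the curve has intersection number $\pm1$ with a proper line joining those ends. A nonzero ideal of $\Q[\tau^{\pm1}]$ has finite codimension over $\Q$; let $d$ be the codimension of $R$. A compact subsurface of genus $g$ gives a $2g$--dimensional subspace of $H_1(S,\Q)$ on which the form is nondegenerate. This subspace meets $R$ trivially, so $2g\le d$.
\end{proof}

The argument needs the module to have rank one, so it does not decide the remaining genus.

\begin{question}
Is the blooming Cantor tree the fiber of a fibration $V_3\to\Sph^1$?
\end{question}

\begin{thebibliography}{HLV25}

\bibitem[BW00]{BW}
M.~Barge and R.~F. Williams, \emph{Classification of Denjoy continua}, Topology Appl. \textbf{106} (2000), 77--89.

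\bibitem[Bro61]{Brown}
M.~Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem[CKS12]{CKS}
J.~S. Calcut, H.~C. King and L.~C. Siebenmann, \emph{Connected sum at infinity and Cantrell--Stallings hyperplane unknotting}, Rocky Mountain J. Math. \textbf{42} (2012); arXiv:1010.2707.

\bibitem[Den32]{Denjoy}
A.~Denjoy, \emph{Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. (9) \textbf{11} (1932), 333--375.

\bibitem[Fok91]{Fokkink}
R.~J. Fokkink, \emph{The structure of trajectories}, Ph.D. thesis, Technische Universiteit Delft, 1991.

\bibitem[Hem76]{Hempel}
J.~Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[HLV25]{HLV}
J.~Hern\'andez Hern\'andez, C.~J. Leininger and F.~Valdez, \emph{Fibrations of handlebodies}, arXiv:2508.02897 (2025).

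\bibitem[KH95]{KH}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Mar70]{Markley}
N.~G. Markley, \emph{Homeomorphisms of the circle without periodic points}, Proc. London Math. Soc. (3) \textbf{20} (1970), 688--698.

\bibitem[Mye96]{Myers}
R.~Myers, \emph{End sums of irreducible open $3$-manifolds}, arXiv:math/9605220 (1996).

\bibitem[Ric63]{Richards}
I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\end{thebibliography}

\end{document}
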